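\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title{Identifiability of translation models among all exchangeable sequences from two observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study repeated measurements of a latent variable corrupted by additive i.i.d.\ noise, and ask whether the law of two measurements determines the whole sequence among all infinite exchangeable sequences. For a Gaussian pair, this was conjectured by M.~Newman and proved by Zheng and Zhou. We show that it holds whenever the signal and the noise have all exponential moments and one of them is sub-Gaussian, and that none of these conditions can be removed. For log-concave noise with tails lighter than $\exp(-|x|^b)$ for some $b>1$, it holds for every signal if and only if the characteristic function of the noise has only real zeros. As a consequence, the de Finetti measure can be estimated consistently from pairs without imposing any structure on the estimator.
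\end{abstract}

\section{Introduction}
The subject of this paper is the translation model with repeated measurements, in which the observations are
\begin{equation}\label{eq:model}
Y_i=X+\varepsilon_i,\qquad i\geq 1,
\end{equation}
where $X$ is a latent variable with distribution $Q$, and the $\varepsilon_i$ are i.i.d.\ with distribution $P$ and independent of $X$. The sequence $(Y_i)_{i\geq1}$ is exchangeable. In the terminology of \cite{newman26b}, it is \emph{$2$-rigid} if every infinite exchangeable sequence $(Y_i')_{i\geq1}$ such that $(Y_1',Y_2')$ is distributed as $(Y_1,Y_2)$ has the same law as $(Y_i)_{i\geq1}$. Our main purpose is to find out which pairs $(Q,P)$ have this property.

Model \eqref{eq:model} is a basic tool for measurement error problems and panel data, see \cite{livuong,bonhommerobin}. By Kotlarski's lemma \cite{kotlarski} and its extensions \cite{evdokimovwhite}, two measurements identify $P$ and $Q$ up to translation under mild conditions. These results take additivity for granted. They do not exclude a different mechanism producing the same pairs, in which the spread or the shape of the errors varies from one unit to another. Identification theorems that allow such errors, such as \cite{huschennach}, use a third observed variable and injectivity assumptions.

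By de Finetti's theorem, the question is one of identifiability for mixtures of i.i.d.\ laws. For mixtures with $m$ components, \cite{vandermeulenscott} shows that groups of $2m$ observations exclude all other finite mixtures, and that this number cannot be reduced in general. Pairs suffice for finite mixtures under an irreducibility condition \cite{ritchie}, and parametric components are studied in \cite{weinguyen}. In our setting the number of components may be infinite, and the competing mixture is arbitrary.

The closest results are recent. M.~Newman \cite{newman26a} conjectured that an infinite exchangeable sequence with one Gaussian pair is Gaussian, and proved the corresponding statement for four coordinates. Zheng and Zhou \cite{zhengzhou} proved the conjecture with Hardy's uncertainty principle. Their argument rests on the law of $Y_1-Y_2$, and applies to \eqref{eq:model} when $P$ is Gaussian. The notion of $k$-rigidity was then developed in \cite{newman26b}, which gives sharp $3$-rigidity results for one-parameter families under a richness condition, with an application to Gaussian scale mixtures. To our knowledge, it has remained open which translation models with non-Gaussian noise are $2$-rigid.

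We show that rigidity is governed by the growth and the zeros of Laplace transforms. It holds as soon as the signal and the noise have all exponential moments and one of them is sub-Gaussian, with no density or symmetry assumption, see Theorem~\ref{th:rigid}. Explicit constructions show that each assumption of this theorem is needed, see Theorem~\ref{th:nonrigid}. In particular, for densities proportional to $\exp(-|x|^a)$ and $\exp(-|x|^b)$ with $a,b>1$, the model is $2$-rigid exactly when $\max(a,b)\geq2$, so that the Gaussian case lies on the boundary. For light-tailed log-concave noise, rigidity for all signals turns out to be equivalent to the Lee--Yang property, see Theorem~\ref{th:leeyang}.

Section~\ref{sec:ident} states these results, together with their extensions to vectors and arrays. Section~\ref{sec:estim} deals with estimation, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:discussion} lists the cases that we do not settle. The proofs are in the appendices.

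\section{Identifiability Theorems}\label{sec:ident}
Until Corollary~\ref{cor:vector}, all variables are real valued. For a probability measure $\rho$ on $\R$, write $\Phi_\rho(z)=\int \rme^{zx}\rho(\rmd x)$, and call $\rho$ \emph{sub-Gaussian} if $\int \rme^{cx^2}\rho(\rmd x)<\infty$ for some $c>0$. Equivalently, there exist $A,B>0$ such that $\Phi_\rho(u)\leq A\rme^{Bu^2}$ for all real $u$. We use three assumptions.
\begin{itemize}
\item[\textbf{H1}] $\Phi_P(u)<\infty$ for all $u\in\R$, so that $\Phi_P$ is an entire function.
\item[\textbf{H2}] $\E[\rme^{2\re(z)X}]<\infty$ for every $z\in\C$ such that $\Phi_P(z)=0$.
\item[\textbf{H3}] At least one of $P$ and $Q$ is sub-Gaussian.
\end{itemize}

\begin{theo}\label{th:rigid}
Under H1, H2 and H3, model \eqref{eq:model} is $2$-rigid.
\end{theo}

The next theorem gives one way for rigidity to fail for each of the three assumptions.

\begin{theo}\label{th:nonrigid}
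Assume that $P$ has a log-concave density $f$, and let $q$ be the density of the absolutely continuous part of $Q$. Model \eqref{eq:model} is not $2$-rigid in any of the following cases.
\begin{enumerate}[(a)]
\item H1 fails and $\int q>0$.
\item H1 holds, $\Phi_P$ has a zero with real part $\sigma\neq0$, and on some half-line $\{x:\sigma x>x_0\}$ the function $q$ is positive and $x\mapsto \rme^{-2\sigma x}/q(x)$ is bounded and integrable.
\item $f(x)$ is proportional to $\exp(-|x|^b)$ with $1<b<2$, and there exists $a\in(0,2)$ such that $q(x)\geq\exp(-x^a)$ for all large $x$.
\end{enumerate}
\end{theo}

Together, these results characterize the light-tailed log-concave noises for which no condition on the signal is required.

\begin{theo}\label{th:leeyang}
Assume that $P$ has a log-concave density $f$ with $f(x)\leq C\exp(-|x|^b)$ for some $C>0$ and $b>1$. The following statements are equivalent.
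\begin{enumerate}[(i)]
\item Model \eqref{eq:model} is $2$-rigid for every distribution $Q$.
\item Model \eqref{eq:model} is $2$-rigid when $Q$ is the Cauchy distribution.
\item All complex zeros of the characteristic function $t\mapsto\Phi_P(it)$ are real.
\end{enumerate}
\end{theo}

Theorem~\ref{th:rigid} is proved in Appendix~\ref{app:rigid}, and Theorems~\ref{th:nonrigid} and~\ref{th:leeyang} in Appendix~\ref{app:nonrigid}.

\bigskip\noindent\emph{Comments on the assumptions.}
\begin{enumerate}[i)]
\item Nothing is assumed on the competing sequence besides exchangeability. The laws $P$ and $Q$ may be discrete or singular, and their characteristic functions may vanish.
\item Assumption H2 holds if $X$ has all exponential moments. It holds for every $X$ if the zeros of $\Phi_P$ are purely imaginary, which is the Lee--Yang property, see \cite{cnewman}. Gaussian laws are the case with no zero at all, so that Theorem~\ref{th:rigid} contains the theorem of \cite{zhengzhou}.
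\item The factor $2$ in H2 is exact. Indeed, Theorem~\ref{th:nonrigid}(b) applies when $q(x)$ is a constant multiple of $x^2\rme^{-2\sigma x}$ on the relevant half-line.
\item The law of $Y_1-Y_2$ alone cannot give Theorem~\ref{th:rigid}, since it does not distinguish $\varepsilon_1$ from $-\varepsilon_1$.
\end{enumerate}

\bigskip\noindent\emph{Outline of the proofs.}
A competing sequence is conditionally i.i.d.\ given a random probability measure $\eta$, its directing measure \cite{kallenberg}. We have to show that $\eta$ is a translate of $P$. Comparing the zeros of Laplace transforms and concluding with Hadamard's theorem is a technique that goes back to Cram\'er \cite{cramer}, and it was used in \cite{gassiat} to identify translation hidden Markov models with unknown noise. Here one of the two transforms is random, and only its second moments are known.
\begin{enumerate}[i)]
\item We first prove that the zeros of $\Phi_P$ are almost surely zeros of $\Phi_\eta$, so that $G=\Phi_\eta/\Phi_P$ is entire. The function $G(z)G(-z)$ is nonnegative, with expectation $1$, on both coordinate axes. Positivity on the two axes is also the basis of \cite{zhengzhou}, and of the study of extremal positive and positive definite functions in \cite{jaming}.
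\item As in the classical proof of Hardy's theorem \cite{hardy}, we write $G(z)G(-z)=H(z^2)$. Under H3, $H$ has exponential type, which is the critical growth for a Phragm\'en--Lindel\"of argument. We show that the type is zero by examining the directions close to the real $z$-axis if $P$ is sub-Gaussian, and those close to the imaginary $z$-axis if $Q$ is. It follows that $H=1$.
\item For Theorem~\ref{th:nonrigid}, we write the law of $(X,X)$ as a mixture of tensor squares of signed measures. This is an explicit triangular factorization, in the spirit of \cite{gohbergkrein}. The signed measures are chosen so that they become positive after convolution with $P$.
\end{enumerate}

Theorem~\ref{th:rigid} extends to vectors by projection, as the Gaussian result does in \cite{zhengzhou}, and then to arrays.

\begin{cor}\label{cor:vector}
Let $X$ and $\varepsilon_i$ take values in $\R^d$. Assume that, for all $u$ in a dense subset of $\R^d$, the laws of $u^TX$ and $u^T\varepsilon_1$ satisfy H1, H2 and H3. Then model \eqref{eq:model} is $2$-rigid.
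\end{cor}

\begin{cor}\label{cor:array}
Let $Y_{ij}=\alpha_i+\beta_j+\varepsilon_{ij}$ for $i,j\geq1$, where $(\alpha_i)$, $(\beta_j)$ and $(\varepsilon_{ij})$ are three independent i.i.d.\ families. Assume that $\alpha_1$ and $\beta_1$ are sub-Gaussian and that $\varepsilon_{11}$ has all exponential moments. Let $(Y'_{ij})_{i,j\geq1}$ be an array whose law is invariant under permutations of the rows and under permutations of the columns. If $(Y'_{ij})_{i,j\leq2}$ is distributed as $(Y_{ij})_{i,j\leq2}$, then the two arrays have the same law.
\end{cor}

\section{Consistent Estimation}\label{sec:estim}
Suppose that $n$ independent real valued pairs are observed, each distributed as $(Y_1,Y_2)$ in \eqref{eq:model}. Let $R^\star$ be their common law and $\widehat R_n$ their empirical distribution. Let $\mathcal P$ be the space of probability measures on $\R$, with the weak topology. For a probability measure $\Pi$ on $\mathcal P$, put
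\[
R_\Pi=\int\rho\otimes\rho\;\Pi(\rmd\rho).
\]
The de Finetti measure $\Pi^\star$ of the model is the law of the translate of $P$ by $X$. The model is $2$-rigid exactly when $\Pi^\star$ is the only solution of $R_\Pi=R^\star$.

Let $D$ be a distance for the weak convergence of probability measures on $\R^2$, and let $\widehat\Pi_n$ be any estimator such that
\[
D(R_{\widehat\Pi_n},\widehat R_n)\leq\inf_\Pi D(R_\Pi,\widehat R_n)+\frac1n .
\]
The infimum is over \emph{all} probability measures on $\mathcal P$. The procedure thus uses neither the additive structure nor any tail condition.

\begin{theo}\label{th:consistent}
Under H1, H2 and H3, $\widehat\Pi_n$ converges weakly to $\Pi^\star$ almost surely. In particular, for every $m\geq1$, $\int\rho^{\otimes m}\,\widehat\Pi_n(\rmd\rho)$ converges weakly to the law of $(Y_1,\dots,Y_m)$ almost surely.
\end{theo}

The proof is in Appendix~\ref{app:cor}. In the situations of Theorem~\ref{th:nonrigid}, two distinct de Finetti measures generate the same data, so that no estimator is consistent for both.

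\section{Examples}\label{sec:examples}
\begin{enumerate}[i)]
\item \emph{Arbitrary signals.} The uniform, triangular, semicircle and symmetric two-point laws are bounded, and their characteristic functions have only real zeros. With any of them as the noise, the model is $2$-rigid for every $Q$. By Corollary~\ref{cor:vector} and the reality of the zeros of Bessel functions, the same is true for noise uniform on a Euclidean ball.
\item \emph{Exponential power laws.} Let the signal and the noise have densities proportional to $\exp(-|x|^a)$ and $\exp(-|x|^b)$, with $a,b>1$. By Theorems~\ref{th:rigid} and~\ref{th:nonrigid}(c), the model is $2$-rigid if and only if $\max(a,b)\geq2$. Moreover, P\'olya \cite{polya} proved that, for $b>1$, the Fourier transform of $\exp(-|x|^b)$ has only real zeros if and only if $b$ is an even integer. By Theorem~\ref{th:leeyang}, this noise gives a $2$-rigid model for every signal if and only if $b\in\{2,4,6,\dots\}$.
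\item \emph{A transition in the scale of the signal.} Let $f(x)$ be proportional to $\rme^{-x}\one_{(0,1)}(x)$. The zeros of $\Phi_P$ are $1+2\pi i j$, for nonzero integers $j$. If the signal has density proportional to $\rme^{-\lambda|x|}$, the model is $2$-rigid for $\lambda>2$ and is not for $\lambda<2$.
\item \emph{Exponential tails.} With Laplace, logistic or exponential noise, the model is not $2$-rigid for any absolutely continuous signal, even a bounded one.
\end{enumerate}

\section{Discussion}\label{sec:discussion}
Under H1, H2 and H3, a pair of measurements that fits the additive model cannot come from any other conditionally i.i.d.\ mechanism. Within this class, additivity is therefore a consequence of the law of the data. Theorem~\ref{th:nonrigid} shows that this conclusion is lost with slightly heavier tails.

We do not give a necessary and sufficient condition for an arbitrary pair $(Q,P)$. Among log-concave noises, Theorems~\ref{th:nonrigid} and~\ref{th:leeyang} decide whether rigidity holds for all signals, except when $\Phi_P$ is entire of infinite order with no zero off the imaginary axis. The borderline case $\lambda=2$ in the third example is not covered either. Finally, Theorem~\ref{th:consistent} comes without a rate, which would require a quantitative form of the argument of Appendix~\ref{app:rigid}.

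\begin{thebibliography}{99}
\bibitem{boas} R.~P. Boas. \emph{Entire Functions}. Academic Press, 1954.
\bibitem{bonhommerobin} S.~Bonhomme and J.-M. Robin. Generalized non-parametric deconvolution with an application to earnings dynamics. \emph{Rev. Econ. Stud.}, 77:491--533, 2010.
\bibitem{cramer} H.~Cram\'er. \"Uber eine Eigenschaft der normalen Verteilungsfunktion. \emph{Math. Z.}, 41:405--414, 1936.
\bibitem{evdokimovwhite} K.~Evdokimov and H.~White. Some extensions of a lemma of Kotlarski. \emph{Econometric Theory}, 28:925--932, 2012.
\bibitem{gassiat} \'E.~Gassiat, S.~Le~Corff and L.~Leh\'ericy. Identifiability and consistent estimation of nonparametric translation hidden Markov models with general state space. \emph{J. Mach. Learn. Res.}, 21, 2020.
\bibitem{gohbergkrein} I.~C. Gohberg and M.~G. Krein. \emph{Theory and Applications of Volterra Operators in Hilbert Space}. Amer. Math. Soc., 1970.
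\bibitem{goldberg} A.~A. Gol'dberg and I.~V. Ostrovskii. The growth of entire ridge functions with real zeros (in Russian). \emph{Mat. Fiz. i Funkts. Anal.}, 5:3--10, 1974.
\bibitem{hardy} G.~H. Hardy. A theorem concerning Fourier transforms. \emph{J. London Math. Soc.}, 8:227--231, 1933.
\bibitem{huschennach} Y.~Hu and S.~M. Schennach. Instrumental variable treatment of nonclassical measurement error models. \emph{Econometrica}, 76:195--216, 2008.
\bibitem{jaming} P.~Jaming, M.~Matolcsi and S.~R\'ev\'esz. On the extremal rays of the cone of positive, positive definite functions. \emph{J. Fourier Anal. Appl.}, 15:561--582, 2009.
\bibitem{kallenberg} O.~Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}. Springer, 2005.
\bibitem{kotlarski} I.~Kotlarski. On characterizing the gamma and the normal distribution. \emph{Pacific J. Math.}, 20:69--76, 1967.
\bibitem{levin80} B.~Ya. Levin. \emph{Distribution of Zeros of Entire Functions}. Amer. Math. Soc., revised edition, 1980.
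\bibitem{levin96} B.~Ya. Levin. \emph{Lectures on Entire Functions}. Amer. Math. Soc., 1996.
\bibitem{livuong} T.~Li and Q.~Vuong. Nonparametric estimation of the measurement error model using multiple indicators. \emph{J. Multivariate Anal.}, 65:139--165, 1998.
\bibitem{cnewman} C.~M. Newman. Inequalities for Ising models and field theories which obey the Lee--Yang theorem. \emph{Comm. Math. Phys.}, 41:1--9, 1975.
\bibitem{newman26a} M.~Newman. Rigidity of infinite exchangeable sequences with Gaussian marginals. arXiv:2606.18654, 2026.
\bibitem{newman26b} M.~Newman. On rigidity of infinite exchangeable sequences. arXiv:2610.18992, 2026.
\bibitem{polya} G.~P\'olya. On the zeros of an integral function represented by Fourier's integral. \emph{Messenger of Math.}, 52:185--188, 1923.
\bibitem{ritchie} A.~Ritchie, R.~A. Vandermeulen and C.~Scott. Consistent estimation of identifiable nonparametric mixture models from grouped observations. \emph{NeurIPS}, 2020.
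\bibitem{sznitman} A.-S. Sznitman. Topics in propagation of chaos. \emph{Lecture Notes in Math.}, 1464:165--251, 1991.
\bibitem{vandermeulenscott} R.~A. Vandermeulen and C.~D. Scott. An operator theoretic approach to nonparametric mixture models. \emph{Ann. Statist.}, 47:2704--2733, 2019.
\bibitem{weinguyen} Y.~Wei and X.~Nguyen. Convergence of de Finetti's mixing measure in latent structure models for observed exchangeable sequences. \emph{Ann. Statist.}, 50:1859--1889, 2022.
\bibitem{zhengzhou} Y.~Zheng and Q.~Zhou. Gaussian rigidity for infinite exchangeable sequences. arXiv:2606.25976, 2026.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{th:rigid}}\label{app:rigid}

\subsection{Results on entire functions}
An entire function $F$ has exponential type if $|F(w)|\leq A\rme^{B|w|}$ for some $A$ and $B$. When $F$ is not identically zero, its indicator is $h_F(\varphi)=\limsup_{r\to\infty}r^{-1}\log|F(r\rme^{i\varphi})|$. Besides Hadamard's factorization theorem, we need the following classical facts.
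\begin{itemize}
\item[(E1)] The indicator is finite and trigonometrically convex, and its maximum is the type of $F$. If $F$ is real on $\R$, then $h_F$ is even, and convexity gives $h_F(\varphi)\geq h_F(0)\cos\varphi$ for $|\varphi|<\pi/2$. See \cite[Chapter~I]{levin80}.
\item[(E2)] If the quotient of two entire functions of exponential type (resp.\ of order at most $2$) is entire, then it has exponential type (resp.\ order at most $2$). See \cite[Lecture~2]{levin96}.
\item[(E3)] Let $F\not\equiv0$ have exponential type, be real on $\R$, and satisfy $\int_\R\log^+|F(w)|\,(1+w^2)^{-1}\rmd w<\infty$. By Cartwright's theorem, $h_F(\varphi)=\tau|\sin\varphi|$ for some $\tau\geq0$, and $F$ has completely regular growth. The latter implies that $h_{FK}=h_F+h_K$ for every $K\not\equiv0$ of exponential type. See \cite[Chapters~III and~V]{levin80}.
\item[(E4)] An entire function of exponential type zero that is integrable on $\R$ vanishes identically. This follows from the Paley--Wiener theorem, see \cite[Chapter~6]{boas}.
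\end{itemize}

\subsection{Division by the Laplace transform of the noise}
Let $\eta$ be the directing measure of an exchangeable sequence whose first two terms are distributed as $(Y_1,Y_2)$. For every function $\psi$ which is nonnegative, or such that $\psi(Y_1,Y_2)$ is integrable,
\begin{equation}\label{eq:pair}
\E\iint\psi(x,y)\,\eta(\rmd x)\eta(\rmd y)=\E\,\psi(X+\varepsilon_1,X+\varepsilon_2).
\end{equation}
Taking $\psi(x,y)=\rme^{z(x-y)}$ with $z$ real gives
\begin{equation}\label{eq:diff}
\E[\Phi_\eta(z)\Phi_\eta(-z)]=\Phi_P(z)\Phi_P(-z)<\infty .
\end{equation}
Thus, almost surely, $\Phi_\eta$ is finite at all integers and is therefore entire. By H1 and \eqref{eq:pair}, identity \eqref{eq:diff} then holds for all $z\in\C$.

\begin{lem}\label{lem:division}
Under H1 and H2, the function $G=\Phi_\eta/\Phi_P$ is almost surely entire.
\end{lem}

\begin{proof}
Let $z$ be a zero of $\Phi_P$ with multiplicity $m$. For an integer $j\geq0$ and a probability measure $\rho$ with an entire Laplace transform, define
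\[
I_j(\rho)=\iint(x-y)^{2j}\rme^{zx+\bar zy}\rho(\rmd x)\rho(\rmd y)
=\sum_{l=0}^{2j}(-1)^l\binom{2j}{l}\Phi_\rho^{(2j-l)}(z)\,\overline{\Phi_\rho^{(l)}(z)} .
\]
If $\Phi_\rho^{(l)}(z)=0$ for all $l<j$, only the middle term remains, and
\begin{equation}\label{eq:middle}
I_j(\rho)=(-1)^j\binom{2j}{j}|\Phi_\rho^{(j)}(z)|^2 .
\end{equation}
In particular, $I_j(P)=0$ for $j<m$. The variable
\[
(Y_1-Y_2)^{2j}\rme^{zY_1+\bar zY_2}=\rme^{2\re(z)X}\,(\varepsilon_1-\varepsilon_2)^{2j}\rme^{z\varepsilon_1+\bar z\varepsilon_2}
\]
is integrable by H1 and H2. Hence, by \eqref{eq:pair}, $\E[I_j(\eta)]=\E[\rme^{2\re(z)X}]\,I_j(P)=0$ for $j<m$. Applying \eqref{eq:middle} to $\eta$ successively for $j=0,\dots,m-1$ shows that $\Phi_\eta^{(j)}(z)=0$ almost surely for each such $j$. Since $\Phi_P$ has at most countably many zeros, the lemma follows.
\end{proof}

The function $G(z)G(-z)$ is entire and even, so there is an entire function $H$ such that
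\[
H(z^2)=G(z)G(-z),\qquad H(0)=1 .
\]
For real $u$, we have $G(u)>0$ and $H(-u^2)=|G(iu)|^2$. Thus $H\geq0$ on $\R$. By \eqref{eq:diff}, $\E[H(w)]=1$ for all real $w$ outside a countable set. Tonelli's theorem then gives, almost surely,
\begin{equation}\label{eq:integrable}
\int_\R\frac{H(w)}{1+w^2}\,\rmd w<\infty .
\end{equation}
Since $\log^+H\leq H$, fact (E3) applies to $H$ as soon as $H$ has exponential type.

\subsection{Growth of the quotient}
\begin{lem}\label{lem:growth}
Under H1, H2 and H3, almost surely, $H$ has exponential type zero and $G$ has order at most $2$.
\end{lem}

\begin{proof}
Throughout the proof, constants may depend on the realization of $\eta$. If $z^2=r\rme^{i\varphi}$, then $(\re z)^2=r\cos^2(\varphi/2)$.

\medskip\noindent\emph{First case: $P$ is sub-Gaussian.}
There exists $c>0$ such that $\E[\rme^{c(\varepsilon_1-\varepsilon_2)^2}]<\infty$. By \eqref{eq:pair}, the integral $\iint\rme^{c(x-y)^2}\rho(\rmd x)\rho(\rmd y)$ is finite for $\rho=P$ and, almost surely, for $\rho=\eta$. For these two measures, define the entire function $K_\rho$ by
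\[
K_\rho(z^2)=\Phi_\rho(z)\Phi_\rho(-z)=\iint\rme^{z(x-y)}\rho(\rmd x)\rho(\rmd y),
\]
and write $h_\rho$ for its indicator. Since $u(x-y)\leq c(x-y)^2+u^2/(4c)$ for real $u$,
\begin{equation}\label{eq:ridge}
|K_\rho(z^2)|\leq K_\rho\big((\re z)^2\big)\leq A\,\rme^{(\re z)^2/(4c)} .
\end{equation}
Hence $K_P$ and $K_\eta$ have exponential type. As $K_\eta=HK_P$, so does $H$ by (E2). By (E3), there exists $\tau\geq0$ such that
\[
h_H(\varphi)=\tau|\sin\varphi|,\qquad h_\eta=h_H+h_P .
\]
In particular, $h_\eta(0)=h_P(0)$. Let $0<\varphi<\pi/2$. The first inequality in \eqref{eq:ridge} gives $h_\eta(\varphi)\leq h_\eta(0)\cos^2(\varphi/2)$, while (E1) gives $h_P(\varphi)\geq h_P(0)\cos\varphi$. Therefore
\[
\tau\sin\varphi\leq h_P(0)\big(\cos^2(\varphi/2)-\cos\varphi\big)=h_P(0)\sin^2(\varphi/2).
\]
Dividing by $\varphi$ and letting $\varphi\to0$ yields $\tau=0$.

Let $m_\eta$ be the mean of $\eta$. By Jensen's inequality, $\Phi_\eta(-u)\geq\rme^{-um_\eta}$ for real $u$, so that $\Phi_\eta(u)\leq\rme^{um_\eta}K_\eta(u^2)$. Thus $\Phi_\eta$ has order at most $2$. The same is true of $\Phi_P$, and hence of $G$ by (E2).

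\medskip\noindent\emph{Second case: $Q$ is sub-Gaussian.}
Let $z=u+it$ be such that $\Phi_P(z)\neq0$. Applying \eqref{eq:pair} to $\psi(x,y)=\rme^{zx+\bar zy}$ and dividing by $|\Phi_P(z)|^2$ gives
\[
\E|G(u+it)|^2=\E[\rme^{2uX}]\leq A\rme^{Bu^2},
\]
with deterministic constants $A$ and $B$. Consequently, almost surely,
\[
\iint_{\R^2}|G(u+it)|^2\,\frac{\rme^{-(B+1)u^2}}{1+t^2}\,\rmd u\,\rmd t<\infty .
\]
The value $|G(z)|^2$ is at most the average of $|G|^2$ over the unit disc centered at $z$. Hence, with $B'=2(B+1)$ and some finite $A'$,
\[
|G(u+it)|^2\leq A'(1+t^2)\,\rme^{B'u^2}\qquad\text{for all }u,t\in\R .
\]
Thus $G$ has order at most $2$, and $|H(z^2)|\leq A'(1+|z|^2)\rme^{B'(\re z)^2}$. In particular, $H$ has exponential type. By (E3), $h_H(\varphi)=\tau|\sin\varphi|$ with $\tau\geq0$, and the last bound shows that
\[
\tau\sin\varphi\leq B'\cos^2(\varphi/2),\qquad 0<\varphi<\pi .
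\]
Dividing by $\cos(\varphi/2)$ and letting $\varphi\to\pi$ yields $\tau=0$.

In both cases $h_H=0$, so that $H$ has type zero by (E1).
\end{proof}

\subsection{End of the proof}
Fix a realization of $\eta$ for which \eqref{eq:integrable} and the conclusions of Lemmas~\ref{lem:division} and~\ref{lem:growth} hold. Suppose that $H$ has two zeros $w_1$ and $w_2$, counted with multiplicity. Then $H(w)/((w-w_1)(w-w_2))$ is entire of exponential type zero, and it is integrable on $\R$ by \eqref{eq:integrable}. By (E4) it vanishes identically, which contradicts $H(0)=1$. So $H$ has at most one zero. By Hadamard's theorem and since its type is zero, $H$ is a polynomial of degree at most $1$. Being nonnegative on $\R$, it is constant.

We have proved that $G(z)G(-z)=1$ for all $z$. Hence $G$ has no zero, and $G=\rme^g$ with $g$ entire, odd and $g(0)=0$. Since $G$ has order at most $2$, Hadamard's theorem shows that $g$ is a polynomial of degree at most $2$. Therefore $g(z)=Wz$, where $W=G'(0)$ is the difference between the means of $\eta$ and $P$. In other words, $\eta$ is almost surely the translate of $P$ by the real random variable $W$.

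Comparing the laws of the first terms of the two sequences gives
\[
\E[\rme^{itW}]\,\Phi_P(it)=\E[\rme^{itX}]\,\Phi_P(it),\qquad t\in\R .
\]
The zeros of $\Phi_P$ are isolated, so $W$ has distribution $Q$ by continuity. The two sequences thus have the same de Finetti measure, and hence the same law. \qed

\section{Proof of Theorem~\ref{th:nonrigid} and Theorem~\ref{th:leeyang}}\label{app:nonrigid}

\subsection{Construction of a competing sequence}
In this appendix, $f$ is the log-concave density of $P$, taken to be zero outside the interior of its support. For an integrable function $k$ and $s\in\R$, write $k_s=k\one_{(s,\infty)}$, which we identify with the signed measure $k_s(y)\rmd y$. The ratio $k/q$ is set to $0$ where $k=0$.

\begin{lem}\label{lem:construction}
Let $k$ be a real integrable function, not almost everywhere zero, which vanishes where $q=0$ and satisfies $J=\int k^2/q<\infty$. Assume that there exists $C>0$ such that
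\begin{equation}\label{eq:domination}
|k(s)|\,\big|(f*k_s)(x)\big|\leq C\,q(s)\,f(x-s)\qquad\text{for all }s,x\in\R .
\end{equation}
Then model \eqref{eq:model} is not $2$-rigid.
\end{lem}

\begin{proof}
Choose $\gamma>0$ such that $\gamma J^2<1$ and $C\sqrt{2\gamma}\leq1/2$. Put
\[
A(s)=\gamma\int_{-\infty}^s\frac{k^2}{q},\qquad
c_\pm(s)=\frac{k(s)}{q(s)}\Big(-A(s)\pm\sqrt{\gamma-A(s)^2}\Big),\qquad
\nu_s^\pm=\delta_s+c_\pm(s)\,k_s .
\]
These are well defined since $A^2\leq\gamma^2J^2<\gamma$. Moreover $|c_\pm|\leq\sqrt{2\gamma}\,|k|/q$, so that $\int c_\pm^2\,q\leq2\gamma J$ and the integrals below converge in total variation.

The average of $c_+$ and $c_-$ is $-Ak/q$, and the average of their squares is $\gamma k^2/q^2$. Hence
\[
\frac12\sum_\pm\nu_s^\pm\otimes\nu_s^\pm
=\delta_s\otimes\delta_s-\frac{A(s)k(s)}{q(s)}\big(\delta_s\otimes k_s+k_s\otimes\delta_s\big)+\gamma\frac{k(s)^2}{q(s)^2}\,k_s\otimes k_s .
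\]
Integrate this identity against $q(s)\rmd s$. The second term gives the measure with density $-A(x\wedge y)k(x)k(y)$, and the third gives the measure with density $A(x\wedge y)k(x)k(y)$. They cancel, so that
\begin{equation}\label{eq:factor}
\frac12\sum_\pm\int\nu_s^\pm\otimes\nu_s^\pm\,q(s)\,\rmd s=\int\delta_s\otimes\delta_s\,q(s)\,\rmd s .
\end{equation}

Define a random signed measure $\nu$ as follows. Draw $s$ from $Q$. If $s$ comes from the absolutely continuous part of $Q$, let $\nu$ be $\nu_s^+$ or $\nu_s^-$ with equal probabilities. Otherwise, let $\nu=\delta_s$. By \eqref{eq:factor}, $\E[\nu\otimes\nu]$ is the law of $(X,X)$. Therefore the function $g=f*\nu$ is such that $\E[g(x)g(y)]$ is the density of $(Y_1,Y_2)$. By \eqref{eq:domination} and the choice of $\gamma$,
\[
\tfrac12f(x-s)\leq g(x)\leq\tfrac32f(x-s),\qquad x\in\R .
\]
Thus $g$ is nonnegative and its mass $M=\int g$ lies in $[1/2,3/2]$. Integrating the density of $(Y_1,Y_2)$ gives $\E[M^2]=1$. Under the probability measure with density $M^2$ with respect to the original one, the random probability measure $\eta(\rmd x)=M^{-1}g(x)\rmd x$ then satisfies \eqref{eq:pair}. It directs an infinite exchangeable sequence whose first two terms are distributed as $(Y_1,Y_2)$.

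It remains to check that, with positive probability, $\eta$ is not a translate of $P$. For almost every $s$ with $k(s)\neq0$, the measure $k_s$ is nonzero and $c_+(s)\neq c_-(s)$. So, with positive probability, $\nu=\delta_s+c\,k_s$ with $c\,k_s\neq0$. Suppose that $f*\nu=Mf(\cdot-s')$ for such a $\nu$ and some $s'$. A log-concave law has an exponential moment, so its characteristic function is analytic near $\R$ and has isolated real zeros. Taking Fourier transforms gives $\nu=M\delta_{s'}$. This is impossible because $c\,k_s$ is nonzero and absolutely continuous. The two sequences therefore have different de Finetti measures, and hence different laws.
\end{proof}

\subsection{Proof of Theorem~\ref{th:nonrigid}}
Rigidity is unaffected by translating $X$, and by replacing $(X,\varepsilon_i)$ with $(-X,-\varepsilon_i)$. In each case we exhibit a function $k$ satisfying the assumptions of Lemma~\ref{lem:construction}. Inequality \eqref{eq:domination} needs to be checked only when $k(s)\neq0$. The letter $C$ denotes constants that may change from line to line.

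\medskip\noindent\emph{Case (a).}
After a reflection, $\Phi_P(u)=\infty$ for some $u>0$. The support of $f$ is then unbounded to the right, and the slopes of the concave function $\log f$ are bounded below by some $-\lambda\leq0$. Thus $f(x-y)\leq\rme^\lambda f(x-s)$ whenever $0\leq y-s\leq1$. Choose an interval $I$ of length $1$ with $\int_Iq>0$, and let $k=q\one_I$. Then $J\leq1$, and $|(f*k_s)(x)|\leq\rme^\lambda f(x-s)$ for $s\in I$. This gives \eqref{eq:domination}.

\medskip\noindent\emph{Case (b).}
After a reflection and a translation, $\Phi_P(z_0)=0$ with $\sigma=\re z_0>0$, and $\rme^{-2\sigma x}/q(x)$ is bounded and integrable on $(0,\infty)$. Let
\[
k(y)=\re\big(\rme^{-z_0y}\big)\one_{(0,\infty)}(y).
\]
Since $|k(y)|\leq\rme^{-\sigma y}$, we have $J<\infty$. For $s>0$, using $\Phi_P(z_0)=0$,
\begin{equation}\label{eq:twosides}
(f*k_s)(x)=\re\Big(\rme^{-z_0x}\int_{-\infty}^{x-s}\rme^{z_0v}f(v)\,\rmd v\Big)
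=-\re\Big(\rme^{-z_0x}\int_{x-s}^{\infty}\rme^{z_0v}f(v)\,\rmd v\Big).
\end{equation}
The function $\ell(v)=\rme^{\sigma v}f(v)$ is log-concave and integrable. Fix $v_0$ with $\ell(v_0)>0$, and let $v$ be such that $\ell(v)>0$. By concavity of $\log\ell$, for all $t\geq0$,
\[
\frac{\ell(v-t)}{\ell(v)}\leq\frac{\ell(v_0-t)}{\ell(v_0)}\quad\text{if }v\leq v_0,
\qquad
\frac{\ell(v+t)}{\ell(v)}\leq\frac{\ell(v_0+t)}{\ell(v_0)}\quad\text{if }v\geq v_0 .
\]
Integrating in $t$ gives
\[
\min\Big(\int_{-\infty}^v\ell,\ \int_v^\infty\ell\Big)\leq C\,\ell(v).
\]
This inequality also holds when $\ell(v)=0$, since its left-hand side is then zero. Applying it at $v=x-s$ in \eqref{eq:twosides}, we obtain $|(f*k_s)(x)|\leq C\rme^{-\sigma s}f(x-s)$. The left-hand side of \eqref{eq:domination} is thus at most $C\rme^{-2\sigma s}f(x-s)\leq Cq(s)f(x-s)$.

\medskip\noindent\emph{Case (c).}
After translating $X$ and slightly increasing $a$, we may assume that $q(x)\geq c\exp(-x^a)$ for all $x>0$ and some $c>0$. Choose $r$ with $\max(a,b)<r<2$, and put $\beta=\cos(r\pi/4)>0$. On the closed first quadrant, define
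\[
E(y)=\exp\big(-\rme^{-ir\pi/4}\,y^r\big),
\]
with the principal branch of the power. This function is continuous, and it is holomorphic in the interior. The argument of $\rme^{-ir\pi/4}y^r$ lies in $[-r\pi/4,r\pi/4]$, so that
\begin{equation}\label{eq:decay}
|E(y)|\leq\exp(-\beta|y|^r),\qquad 0\leq\arg y\leq\pi/2 .
\end{equation}
Let $k=\re(E)\one_{(0,\infty)}$. It is nonzero near $0$. Since $r>a$, the ratio $k/q$ is bounded and $J<\infty$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
|(f*k_s)(x)|\leq Cf(x-s),\qquad s>0,\ x\in\R .
\end{equation}

We first show that
\begin{equation}\label{eq:tail}
|(f*k)(x)|\leq Cf(x),\qquad x>0 .
\end{equation}
In the integral $\int_0^\infty k(y)f(x-y)\rmd y$, the range $y>x/2$ contributes at most $\exp(-\beta(x/2)^r)$, by \eqref{eq:decay}. The rest is a constant times the real part of
\[
\int_0^{x/2}E(y)\exp\big(-(x-y)^b\big)\,\rmd y .
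\]
By Cauchy's theorem, the segment $[0,x/2]$ can be replaced with the segment $[0,ix/2]$ followed by the quarter circle from $ix/2$ to $x/2$. On the quarter circle, $|\arg(x-y)|\leq\pi/6$, so that $\re\big((x-y)^b\big)\geq0$. This arc thus contributes at most $x\exp(-\beta(x/2)^r)$. For the vertical segment, note that $u\mapsto\re\big((1-iu)^b\big)$ is smooth and even, hence at least $1-Cu^2$ on $[-1/2,1/2]$. For $0\leq t\leq x/2$, this gives
\[
\re\big((x-it)^b\big)\geq x^b-Ct^2x^{b-2}\geq x^b-Ct^b .
\]
The vertical segment thus contributes at most $\rme^{-x^b}\int_0^\infty\exp(Ct^b-\beta t^r)\rmd t$. Since $r>b$, the last integral is finite and $(1+x)\exp(-\beta(x/2)^r)\leq C\rme^{-x^b}$. This proves \eqref{eq:tail}.

We now prove \eqref{eq:goal}. If $x\leq s$, then $f(x-y)\leq f(x-s)$ for all $y>s$, so that $|(f*k_s)(x)|\leq\|k\|_1f(x-s)$. If $x>s$, then $f(x-y)\leq f(x-s)$ for all $0\leq y\leq s$. By \eqref{eq:tail},
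\[
|(f*k_s)(x)|\leq|(f*k)(x)|+\int_0^s|k(y)|f(x-y)\,\rmd y\leq(C+\|k\|_1)f(x-s). \qed
\]

\subsection{Proof of Theorem~\ref{th:leeyang}}
The bound on $f$ implies that $\Phi_P$ is entire of finite order. Clearly (i) implies (ii). If (iii) fails, then $\Phi_P$ has a zero with real part $\sigma\neq0$. The function $(1+x^2)\rme^{-2\sigma x}$ is bounded and integrable on $\{x:\sigma x>0\}$. Theorem~\ref{th:nonrigid}(b) therefore applies to the Cauchy distribution, and (ii) fails.

Assume now (iii). By a theorem of Gol'dberg and Ostrovskii \cite{goldberg}, an entire characteristic function of finite order with only real zeros has the form
\[
\rme^{i\alpha t-\kappa t^2}\prod_j\big(1-t^2/t_j^2\big),
\]
with $\alpha\in\R$, $\kappa\geq0$, $t_j>0$ and $\sum_jt_j^{-2}<\infty$. It follows that $\Phi_P(u)\leq\exp\big(\alpha u+(\kappa+\sum_jt_j^{-2})u^2\big)$ for real $u$, so that $P$ is sub-Gaussian. The zeros of $\Phi_P$ have real part zero, so H2 holds for every $Q$. Theorem~\ref{th:rigid} gives (i). \qed

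\section{Proof of Corollary~\ref{cor:vector}, Corollary~\ref{cor:array} and Theorem~\ref{th:consistent}}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:vector}}
Let $\eta$ direct a competing sequence $(Y_i')$, and let $U$ be a countable dense set of vectors for which the assumptions hold. For $u\in U$, the sequence $(u^TY_i')$ is directed by the image of $\eta$ under $x\mapsto u^Tx$. By Appendix~\ref{app:rigid}, almost surely and for all $u\in U$, this image is a translate of the law of $u^T\varepsilon_1$.

Since $U$ spans $\R^d$, both $\eta$ and $P$ have a mean. Let $W$ be the difference between these means. The translation in direction $u$ must be $u^TW$. Hence the characteristic functions of $\eta$ and of the translate of $P$ by $W$ agree on $U$, and therefore everywhere. Finally, $u^TW$ is distributed as $u^TX$ for all $u\in U$, again by Appendix~\ref{app:rigid}. Thus $W$ has distribution $Q$. \qed

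\subsection{Proof of Corollary~\ref{cor:array}}
The sequence $(Y_{i1},Y_{i2})_{i\geq1}$ follows model \eqref{eq:model} in $\R^2$. Its signal $(\beta_1,\beta_2)$ is sub-Gaussian, and its noise $(\alpha_i+\varepsilon_{i1},\alpha_i+\varepsilon_{i2})$ has all exponential moments. By Corollary~\ref{cor:vector}, the first two columns of the two arrays have the same joint law.

Now fix $m\geq1$. The sequence $(Y_{1j},\dots,Y_{mj})_{j\geq1}$ follows model \eqref{eq:model} in $\R^m$, with sub-Gaussian signal $(\alpha_1,\dots,\alpha_m)$ and noise $(\beta_j+\varepsilon_{ij})_{i\leq m}$. The corresponding sequence built from $Y'$ is exchangeable, and its first two terms have the same joint law by the first step. By Corollary~\ref{cor:vector} again, the first $m$ rows of the two arrays have the same joint law. Since $m$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{th:consistent}}
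Almost surely, $D(\widehat R_n,R^\star)\to0$. Since $R^\star=R_{\Pi^\star}$, the definition of $\widehat\Pi_n$ gives
\[
D(R_{\widehat\Pi_n},R^\star)\leq2D(\widehat R_n,R^\star)+1/n\longrightarrow0 .
\]
The first marginals $\int\rho\,\widehat\Pi_n(\rmd\rho)$ of the measures $R_{\widehat\Pi_n}$ therefore form a tight sequence. This implies that $(\widehat\Pi_n)$ is tight, see \cite[Proposition~2.2]{sznitman}. For every $m$, the map $\Pi\mapsto\int\rho^{\otimes m}\,\Pi(\rmd\rho)$ is continuous for the weak topologies. Taking $m=2$, every limit point $\Pi$ of $(\widehat\Pi_n)$ satisfies $R_\Pi=R^\star$, and so equals $\Pi^\star$ by Theorem~\ref{th:rigid}. This proves the first assertion, and the second follows from the same continuity. \qed

\end{document}
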